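\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bA}{\mathbf{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Blow-up without a maximum for a transport\\ equation with nonlocal velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equation $\theta_t-(H\theta)\theta_x=0$ on the line develops a
singularity in finite time from every nonconstant smooth datum whose second derivative
has a mild decay at infinity, and in particular from every nonzero Schwartz function.
No sign, symmetry or critical point is required.
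\end{abstract}

\section{Introduction}

This paper concerns the lifespan of smooth solutions of
\begin{equation}\label{ccf}
\theta_t-(H\theta)\theta_x=0,\qquad x\in\R,
\end{equation}
where
\[
H\theta(x)=\frac1\pi PV\int\frac{\theta(z)}{x-z}\,dz .
\]
The equation appears in \cite{BLM} as a one-dimensional analogue of the motion of a
vortex sheet. It is also related to the 3D Euler equations. Indeed $\omega=\theta_x$
solves the case $a=-1$ of the family of vorticity models \cite{OSW}
\begin{equation}\label{gclm}
\omega_t+a\,v\,\omega_x=\omega H\omega,\qquad v_x=H\omega,
\end{equation}
which contains those of Constantin, Lax and Majda \cite{CLM} ($a=0$) and of De Gregorio
\cite{DG} ($a=1$).

C\'ordoba, C\'ordoba and Fontelos \cite{CCF} proved blow-up for (\ref{ccf}) when the
datum is even, nonnegative, compactly supported and maximal at the origin. They removed
the symmetry in \cite{CCF2}. Other proofs, and extensions to weak dissipation, were given
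in \cite{LR}, \cite{K} and \cite{SV}. The most general criterion known to us is due to
Silvestre and Vicol \cite[Section 3]{SV}. They showed that $H\theta_x$ obeys a Riccati
inequality along the trajectory of any critical point. Thus a solution blows up if
$H\theta_0'>0$ at some critical point of $\theta_0$, which is the case whenever a
nonconstant $\theta_0$ attains its supremum.

These results say nothing about data as simple as
\[
-e^{-x^2},\qquad -\frac1{1+x^2},\qquad \arctan x .
\]
For such data global existence is not implausible. The flow is expanding at the only
critical point of the first two. The third has $\omega>0$, and positive data give global
solutions of (\ref{gclm}) both for $a=0$ \cite{CLM} and, under natural regularity
assumptions on $\sqrt{\omega_0}$, for $a=1$ \cite{LLR}.

We show that they blow up nevertheless, as does every nonconstant smooth datum with
$|x|^\sigma\theta_0''\in L^2$ for some $\sigma>3/2$. In particular, zero is the only
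Schwartz function that gives a global smooth solution. Some restriction at infinity is to
be expected, since (\ref{gclm}) has travelling waves \cite{HTW}. We do not claim that ours
is optimal; see Remark \ref{open}.

The mechanism is suggested by the weak solution $-C(1-x^2/t^2)_+^{1/2}$ of Castro and
C\'ordoba \cite{CC}. A well spreads, and its edge becomes a square-root front which runs
into the tail of the datum. Particles pass through this front, so we cannot follow any
one of them. Instead we attach a functional to each particle and follow its maximum over
the particles. The growth of the functional comes from a pointwise identity that compares
the solution with its osculating square root. The errors are controlled by a weighted
Fisher information of the fluid ahead of the front. (The unweighted Fisher information is
the quantity used in \cite{LLR} to prove global existence for $a=1$.) In Section 2 we
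state the theorem and deduce it from a differential inequality for the functional. That
inequality is proved in Section 3.

\section{Blow-up for general data}

Fix $s>3/2$. By a \emph{regular solution} on $[0,T)$ we mean a bounded $C^1$ function
$\theta$ with $\omega=\theta_x\in C([0,T);H^s(\R))$ and
\[
\theta_t+u\theta_x=0,\qquad u_x=-\lambda,\qquad
\lambda=H\omega=\frac1\pi PV\int\frac{\theta(x)-\theta(z)}{(x-z)^2}\,dz,
\]
where $u$ is continuous. This allows data with different limits at $\pm\infty$, for which
$u=-H\theta$ is defined only up to a function of time. A datum $\theta_0\in H^{s+1}$ has a
unique maximal solution in $H^{s+1}$, and it is regular (see \cite{BLM}, or \cite{AGMT}
with zero noise).

We write $X(\alpha,t)$ for the flow of $u$, $J=X_\alpha$, and a dot for the derivative
along the flow. Then $\theta$ and $\omega J$ are constant on trajectories, and
$\dot J=-\lambda J$. Regular solutions are preserved by translations and reflections in
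$x$, by adding constants, and by the scalings $\theta\mapsto c\,\theta(Lx,cLt)$, $c,L>0$.

\begin{thm}\label{main}
Let $\theta_0$ be nonconstant, with $\theta_0'\in H^s(\R)$ and
\begin{equation}\label{weight}
|x|^\sigma\theta_0''\in L^2\qquad\text{for some }\sigma>3/2 .
\end{equation}
Then there is no regular solution on $[0,\infty)$ with datum $\theta_0$.

If $0\ne\theta_0\in H^{s+1}(\R)$, it suffices that {\rm(\ref{weight})} hold on one
half-line. The maximal time of existence $T$ is then finite, and
$\int_0^T\|\theta_x\|_{L^\infty}\,dt=\infty$.
\end{thm}

\noindent\emph{Proof.} Once $T<\infty$ is known, the last assertion follows from the
standard estimates
\[
\frac{d}{dt}\|\theta\|_{H^{s+1}}\le C(\|\omega\|_{L^\infty}+\|\lambda\|_{L^\infty})\|\theta\|_{H^{s+1}},
\qquad
\|\lambda\|_{L^\infty}\le C(1+\|\omega\|_{L^\infty})\log(2+\|\omega\|_{H^s}).
\]
So we assume that $\theta$ is a regular solution on $[0,\infty)$ and look for a
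contradiction.

We begin with the identity of Silvestre and Vicol \cite{SV}. With
$g(z)=(\theta(z)-\theta(x))/(z-x)$, it reads
\begin{equation}\label{sv}
\dot\lambda=\tfrac12(\lambda^2-\omega^2)+D,\qquad
D(x)=\frac1{2\pi^2}\iint\frac{(g(z)-g(z'))^2}{(z-z')^2}\,dz\,dz'\ge0 .
\end{equation}
To check it, write $H\omega$ in Lagrangian coordinates and differentiate:
\begin{equation}\label{comm}
\dot\lambda(x)=-\frac1\pi PV\int\frac{u(x)-u(z)}{(x-z)^2}\,\omega(z)\,dz .
\end{equation}
Since $u(x)-u(z)=(z-x)Hg(z)$ and $\omega=g+(z-x)g'$, this equals
$H(gHg)(x)+\frac1\pi\int gHg'$. Then (\ref{sv}) follows from $2H(gHg)=(Hg)^2-g^2$.

On the trajectory of a critical point we have $\dot\lambda=\frac12\lambda^2+D$. As the
solution is global, on every such trajectory
\begin{equation}\label{crit}
\lambda\le0\ \text{ for all }t,\qquad \int_0^\infty D\,dt\le|\lambda|_{t=0}.
\end{equation}
In particular $\theta_0$ does not attain its supremum. Under either set of hypotheses
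$\theta_0$ has finite limits at $\pm\infty$. By the symmetries we may therefore assume
\[
\inf\theta_0=-1,\qquad \theta_0<0,\qquad \theta_0(+\infty)=0,
\]
with (\ref{weight}) valid on $x>0$, and that we are in one of two cases:
\[
\text{(I)}\ \ \theta_0(-\infty)<0;\qquad\qquad
\text{(II)}\ \ \theta_0(-\infty)=0\ \text{ and }\ \theta_0(0)=-1 .
\]
We shall replace $\theta$ by $\theta(Lx,Lt)$, with $L$ large. Put $\delta=\sigma-3/2$. By
(\ref{weight}) and Cauchy's inequality, the rescaled datum satisfies
\begin{equation}\label{tail}
|\theta_0|+x|\theta_0'|\le\varepsilon x^{-\delta}\ \ (x\ge\tfrac12),\qquad
\|x^\sigma\theta_0''\|_{L^2(1/2,\infty)}\le\varepsilon,\qquad
\varepsilon=CL^{-\delta}\le\tfrac14 .
\end{equation}

Our first lemma says that in case (II) the well spreads linearly. Let $Y(t)=X(0,t)$ be
the trajectory of the minimum. Write $\lambda(0,0)=-2L/t_0$, where $t_0>0$ does not depend
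on $L$, and put $\tau=t+t_0/L$.

\begin{lemma}\label{well}
In case {\rm(II)}, let $\alpha\ge1$, $X=X(\alpha,t)$ and $\Delta=X-Y$. Then
$\theta\le\theta(X)-\frac14$ on a subset of $[Y,X]$ of measure at least $\tau/16\pi$.
Moreover, with an absolute constant $C$,
\begin{equation}\label{speed}
\dot\Delta\le\frac1\pi\int_0^{\Delta/2}\frac{\theta(X+y)-\theta(X-y)}{y}\,dy
+C\big(1+\sqrt{\Delta/t}\,\big).
\end{equation}
\end{lemma}

\begin{proof}
From $\dot\lambda\ge\frac12\lambda^2$ we get $\lambda(Y)\ge-2/\tau$, that is,
\begin{equation}\label{flat}
\int\frac{1+\theta(Y+z)}{z^2}\,dz\le\frac{2\pi}{\tau}.
\end{equation}
By Chebyshev's inequality, $\theta<-\frac12$ on at least half of $[Y,Y+\tau/8\pi]$. These
points lie to the left of $X$, because $\theta\ge-\frac14$ on $[X,\infty)$. Next,
\[
\dot\Delta=\frac1\pi PV\int\theta(z)\Big(\frac1{z-X}-\frac1{z-Y}\Big)dz .
\]
Up to a bounded error, we may keep only the first fraction on $|z-X|<\Delta/2$ and only
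the second on $|z-Y|<\Delta/2$. The first gives the integral in (\ref{speed}). The second
gives at most $\int_{|z|<\Delta/2}(1+\theta(Y+z))|z|^{-1}dz$, which is bounded by
$C\sqrt{\Delta/\tau}$ by (\ref{flat}) and Cauchy's inequality.
\end{proof}

\begin{lemma}\label{mono}
The original datum satisfies $\theta_0'(x)>0$ for all large $x$.
\end{lemma}

\begin{proof}
Since $\theta_0<0=\theta_0(+\infty)$, it is enough to exclude a sequence of critical
points tending to $+\infty$. Let $L$ run through such a sequence, so that $1$ is a
critical point of the rescaled datum. By (\ref{tail}) and dominated convergence,
$\lambda(1,0)\to-\theta_0(-\infty)/\pi$. In case (I) this contradicts (\ref{crit}).

In case (II), (\ref{crit}) gives $\int_0^\infty D\,dt\to0$ along $X=X(1,t)$. The function
$g$ of (\ref{sv}), taken at $x=X$, is bounded by $\varepsilon/\Delta$ on
$[X+\Delta,X+2\Delta]$. Restricting $z'$ to this interval in the formula for $D$, we find
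\begin{equation}\label{gl2}
\int_{X-\Delta}^{X+\Delta}g^2\,dz\le C\big(\Delta D+\varepsilon^2/\Delta\big).
\end{equation}
Hence (\ref{speed}) gives $\dot\Delta\le C(1+\Delta)(\sqrt D+t^{-1/2})$ for $t\le1$. Since
$\Delta(0)=1$, we get $\Delta\le C$ on $[0,1]$, uniformly in $L$. By Lemma \ref{well} the
left side of (\ref{gl2}) is at least $ct/\Delta^2$. Therefore $t\le C(D+\varepsilon^2)$ on
$[0,1]$. Integrating in $t$ gives a contradiction for large $L$.
\end{proof}

From now on $L$ is so large that the rescaled datum has $\theta_0'>0$ on $[1,\infty)$, and
$\theta_0\le\theta_0(1)$ on $(-\infty,1]$ in case (I) and on $[0,1]$ in case (II). For
$\alpha\ge1$ and $X=X(\alpha,t)$ put
\[
f(z)=\theta(X)-\theta(X-z),\qquad z>0,
\]
with positive and negative parts $f_\pm$. For $y>0$ we have
$\lambda(X+y)=\lambda_+-\lambda_-+\lambda_0$, where
\begin{equation}\label{split}
\lambda_\pm(y)=\frac1\pi\int_0^\infty\frac{f_\pm(z)}{(y+z)^2}\,dz,\qquad
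\lambda_0(y)=\frac1\pi PV\int_0^\infty\frac{\omega(X+z)}{y-z}\,dz .
\end{equation}
Let
\[
\nu=\|\lambda_-\|_{L^2(0,\infty)},\qquad
U=\int_0^2\frac{f_+(y)+\theta(X+y)-\theta(X)}{y}\,dy\ge0 .
\]
In case (I), $\nu=0$. In case (II), $f_-\le\varepsilon\mathbf 1_{z>\Delta}$, so by Lemma
\ref{well}
\begin{equation}\label{nu}
\nu\le\varepsilon\Delta^{-1/2}\le\bar\nu(t):=8\varepsilon\tau^{-1/2}.
\end{equation}
We set $\bar\nu=0$ in case (I).

We now define the functional. To avoid dividing by $\omega$, which may be extremely
small, we transport a second density along with it. For $\beta\ge1$ let
\[
W(X(\beta,t),t)=\frac{W_0(\beta)}{J(\beta,t)},\qquad
W_0(\beta)=\big(\theta_0'(\beta),\,\varepsilon\beta^{-1-\delta}\big)\in\R^2,\qquad \rho=|W| .
\]
Let $w(y)=(1+y)^{-3/4}$ and, for $\omega>0$,
\[
\Psi(\omega,\lambda)=\int_0^\lambda\exp\Big(-\frac4\pi\arg(p+i\omega)\Big)dp,\qquad 0<\arg<\pi .
\]
This function is homogeneous of degree one, and satisfies $|\Psi|\le|\lambda|$ and
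$\Psi\ge e^{-2}\lambda$. For a large parameter $k$ and $\alpha\ge1$, set
\begin{equation}\label{Phi}
\Phi(\alpha,t)=\int_0^\infty w(y)\Psi(\omega,\lambda)\,dy
-\int_0^\infty\Big(k\rho+y^2\frac{|W_x|^2}{\rho}\Big)dy\equiv\Phi_1-\Phi_2 ,
\end{equation}
where $\omega$, $\lambda$, $W$ are evaluated at $(X(\alpha,t)+y,t)$. The next lemma is the
main estimate. It is proved in Section 3.

\begin{lemma}\label{key}
The function $\Phi$ is continuous, is differentiable in $t$, and tends to $0$ as
$\alpha\to\infty$, locally uniformly in $t$. There are absolute constants
$c_0,C_0,k_0>0$ with the following property. If $k\ge k_0$ and
\begin{equation}\label{max}
\Phi(\beta,t)\le\Phi(\alpha,t)+\min\{1,X(\beta,t)-X(\alpha,t)\}\qquad\text{for all }\beta>\alpha,
\end{equation}
then at $(\alpha,t)$
\begin{equation}\label{growth}
\Phi_t\ge c_0\,h\big(\max\{\Phi,U\}\big)-C_0\big(k^{-1/4}+\nu+\nu^2\big),\qquad
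h(v)=\min\{v^2,v^4\}.
\end{equation}
\end{lemma}

To finish the proof of the theorem, let
\[
m(t)=\sup_{\alpha\ge1}\Phi(\alpha,t),\qquad E(t)=C_0\big(k^{-1/4}+\bar\nu+\bar\nu^2\big).
\]
The function $m$ is finite and continuous. Since $\varepsilon^2\log L\to0$, for each fixed
$T_1$ we can make both $\int_0^{T_1}E\,dt$ and $k\varepsilon$ as small as we wish, by
choosing first $k$ and then $L$ large. We claim that there is $\eta>0$, independent of $k$
and $L$, such that for all sufficiently large choices
\begin{equation}\label{seed}
m(t_1)\ge\eta\qquad\text{for some }t_1\in[0,1].
\end{equation}

At $(\alpha,t)=(1,0)$, (\ref{tail}) and (\ref{nu}) give $\Phi_2\le Ck\varepsilon$ and
$\|\lambda_0\|_{L^2}+\nu\le C\varepsilon$. As $w\in L^2$,
\begin{equation}\label{init}
\Phi(1,0)\ge e^{-2}\int_0^\infty w\lambda_+\,dy-Ck\varepsilon .
\end{equation}
In case (I), $f(z)\to|\theta_0(-\infty)|$ for $z>1$ as $L\to\infty$, so (\ref{seed}) holds
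with $t_1=0$.

In case (II) we must wait for the well to spread. Take a smooth nonincreasing $\varphi$,
equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $|\varphi'|\le2$. Let
$\eta\le\min\{1/8,c_0/16\}$ and
\[
\tilde m(t)=\sup_{\alpha\ge1}\big[\Phi(\alpha,t)+4\eta\,\varphi(X(\alpha,t)-Y(t))\big].
\]
By (\ref{init}) we may assume $\tilde m(0)\ge3\eta$, and also $\int_0^1E\le\eta/2$.
Suppose that $m<\eta$ on $[0,1]$, so that $\tilde m<5\eta$. As long as $\tilde m>\eta$,
the supremum is attained at some $\alpha$ with $\Delta<2$, and (\ref{max}) holds there.
Lemma \ref{well} gives $U\ge ct$ and $\dot\Delta\le U+Ct^{-1/2}$. Using $U\le1+h(U)$, we
see that the lower right derivative of $\tilde m$ is at least
\[
c_0h(U)-8\eta(U+Ct^{-1/2})-E\ge c_1t^4-C\eta\,t^{-1/2}-E ,
\]
with absolute constants. Integration and Young's inequality give
\[
\tilde m(t)\ge\tfrac52\eta+\tfrac{c_1}{10}\,t^5-C\eta^{10/9}\ge2\eta+\tfrac{c_1}{10}\,t^5
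\]
if $\eta$ is a small absolute constant. So $\tilde m>\eta$ persists up to $t=1$. If also
$\eta<c_1/30$, then $\tilde m(1)>5\eta$. This contradiction proves (\ref{seed}).

Finally, let $T_1=2+c_0^{-1}\int_{\eta/2}^\infty dv/h(v)$, and choose $k$, $L$ so that in
addition $\int_0^{T_1}E\le\eta/2$. On $[t_1,T_1]$ the function
$n(t)=m(t)+\int_{t_1}^tE-\eta/2$ satisfies $n\le m$ and $n(t_1)\ge\eta/2$. While $n>0$ the
supremum $m$ is attained, and (\ref{growth}) shows that the lower right derivative of $n$
is at least $c_0h(n)$. Hence $n$ becomes infinite before $T_1$, which is impossible.
Theorem \ref{main} is thus reduced to Lemma \ref{key}. \qed

\begin{rem}
Since $-\theta(x,-t)$ is also a solution, the data of Theorem \ref{main} blow up in both
directions of time.
\end{rem}

\begin{rem}\label{open}
We expect every nonzero $\theta_0\in H^{s+1}$ to blow up, but we have not proved this. The
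data left undecided are strictly negative and violate (\ref{weight}) on both half-lines.
The weight is used in Lemma \ref{mono} and, more seriously, to make $\Phi_2$ small at
$t=0$.
\end{rem}

\section{The growth of the functional}

Here we prove Lemma \ref{key}. We first check the regularity of $\Phi$. We use
Calder\'on's theorem \cite{C}: for Lipschitz $\psi$, the operator with kernel
$(\psi(x)-\psi(z))/(x-z)^2$ and the commutator $[H,\psi]\partial_x$ are bounded on $L^2$,
with norm at most $C\|\psi'\|_{L^\infty}$.

On a bounded time interval $J^{\pm1}$, $\lambda$ and $\lambda_x$ are bounded, and
$\dot\lambda$ is bounded in $L^2$ by (\ref{comm}). For $\psi=\min\{N,1+x_+\}$ we have
$\|\psi\lambda_x\|_{L^2}\le\|\psi\omega_x\|_{L^2}+C$, and $\psi(X(\beta,t))$ is comparable
to $\psi(\beta)$, uniformly in $N$. The derivative of $\omega_x$ along the flow is
$2\lambda\omega_x+\omega\lambda_x$. By Gronwall's inequality, $x_+\omega_x$ and
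$x_+\lambda_x$ stay bounded in $L^2$, and hence so does $\beta_+J_\beta$.

In the Lagrangian variable $\beta$, with $y=X(\beta,t)-X(\alpha,t)$, the integrands in
(\ref{Phi}) are
\[
w(y)\Psi(\theta_0',\lambda J),\qquad k|W_0|,\qquad
\frac{y^2\,|W_0'-W_0J_\beta/J|^2}{|W_0|J^2}.
\]
They and their time derivatives are continuous, and are bounded by a multiple of
\[
w(\beta-\alpha)(|\lambda|+|\dot\lambda|)+\beta^2\frac{|W_0'|^2}{|W_0|}
+|W_0|\big(1+\beta^2J_\beta^2+\beta^2\lambda_x^2\big).
\]
Since $w\in L^2$ and $W_0\to0$, this has uniformly small tails in $L^1(d\beta)$ when
$(\alpha,t)$ ranges over a compact set. So $\Phi$ is continuous and can be differentiated
in $t$ under the integral. As $\alpha\to\infty$, the same bound gives $\Phi_2\to0$, and
$\Phi_1\to0$ because $\lambda\in C([0,\infty);L^2)$. Both limits are locally uniform in $t$.

\subsection{A pointwise identity}

Fix $(\alpha,t)$. From here on all constants are absolute. We use the variable
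$\xi=\log y$. A prime means $d/d\xi$, and $\|\cdot\|$ is the norm of $L^2(\R,d\xi)$.
Integrals without a differential are taken in $\xi$ over $\R$. Put
\[
G=A+iB=\sqrt y\,(\omega+i\lambda)(X+y),\qquad \bA=\sqrt y\,W(X+y).
\]
By the preceding bounds these functions belong to $H^1(d\xi)$. The first component of
$\bA$ is $A>0$. We shall need the averaging operator
\[
\M\phi(\xi)=\int_{-\infty}^\xi e^{-(\xi-\xi_1)/2}\phi(\xi_1)\,d\xi_1 ,\qquad
(\M\phi)'=\M\phi'=\phi-\tfrac12\M\phi .
\]
It is bounded from $L^2$ to $H^1$, and it sends $\sqrt y\,v(y)$ to $y^{-1/2}\int_0^yv\,dy$.

In accordance with (\ref{split}), write
\[
B=b+r,\qquad b=\sqrt y\,\lambda_+,\qquad r=b_0-b_-,\qquad
b_0=\sqrt y\,\lambda_0,\qquad b_-=\sqrt y\,\lambda_- .
\]
The functions $\lambda_\pm$ are nonincreasing, $y|\partial_y\lambda_\pm|\le2\lambda_\pm$,
and $f_+\le1$. Hence
\begin{equation}\label{b}
0\le b\le e^{-\xi/2},\qquad |b'|\le2b,\qquad \gamma:=\M b-b\ge0 .
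\end{equation}
Likewise $|b_-'|\le2b_-$, and $\|b_-\|=\nu$. The function $b_0$ is the convolution of $A$
with $(2\pi\sinh(\xi/2))^{-1}$. The symbol of this operator, $-i\tanh\pi\kappa$, vanishes
at $\kappa=0$. Therefore
\begin{equation}\label{r}
\|r\|_{H^1}\le\|b_0\|_{H^1}+\|b_-\|_{H^1}\le C(\|A'\|+\nu).
\end{equation}

\begin{lemma}\label{identity}
There are a function $P\ge0$ and a fixed Fourier multiplier $S$, bounded from $L^2$ to
$H^1$ and preserving real functions, such that
\begin{equation}\label{id}
yD(X+y)-\tfrac12|G|^2=P-(|G|^2)'-\frac4\pi\Im(\bar GG')-\frac4\pi\Im\big(\bar G\,(SG')'\big)
\end{equation}
and
\begin{equation}\label{coer}
\int w|b'|^2\le C\int wP+C(\|A'\|^2+\nu^2).
\end{equation}
\end{lemma}

\begin{proof}
Extend $(\omega+i\lambda)(X+\cdot)$ holomorphically to the upper half-plane, and let
$F(\zeta)$ be its primitive with $F(0)=0$. Replacing $F$ by $y^{-1/2}F(y\,\cdot)$, we may
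compute at $y=1$. Put
\[
K=\frac{F(\zeta)-F(1)}{\zeta-1},\qquad K^*=\frac{\sqrt\zeta-1}{\zeta-1}=\frac1{1+\sqrt\zeta},
\qquad
\langle K,K^*\rangle=\frac1\pi\iint_{\Im\zeta>0}K_\zeta\,\overline{K^*_\zeta},
\]
the integral being with respect to area. By Douglas' formula for the Dirichlet integral,
$\langle K,K\rangle$ is the double integral in (\ref{sv}) with $g=\Re K$. Thus
$D=\langle K,K\rangle$. We define $P$ as the same quantity for $F-2G\sqrt\zeta$, where
$G=F_\zeta(1)$:
\[
P=\langle K-2GK^*,K-2GK^*\rangle .
\]

Stokes' theorem gives
$\langle K,K^*\rangle=\frac1{2\pi i}\int_\R\overline{K^*}K_\zeta\,dx$, since
$K^*K_\zeta=O(|\zeta|^{-3/2})$. On $x<0$, $\overline{K^*}$ is the boundary value of
$(1-\sqrt\zeta)^{-1}$. By Cauchy's theorem,
\[
PV\int_\R\frac{K_\zeta}{1-\sqrt\zeta}\,dx=-2\pi iK_\zeta(1)=-\pi iF_{\zeta\zeta}(1).
\]
Subtracting the two integrals, we obtain
\[
\langle K,K^*\rangle=-\frac12F_{\zeta\zeta}(1)-\frac i\pi I,\qquad
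I=PV\int_0^\infty\frac{\sqrt x}{x-1}\,K_\zeta(x)\,dx .
\]
The same formula applies to $F=\sqrt\zeta$, and its real part gives
$\langle K^*,K^*\rangle=\frac18$. We now expand $P$ and use
$G'=F_{\zeta\zeta}(1)+\frac12G$:
\begin{equation}\label{id1}
D-\tfrac12|G|^2=P+4\Re\big(\bar G\langle K,K^*\rangle\big)-|G|^2
=P-(|G|^2)'+\frac4\pi\Im(\bar GI).
\end{equation}

To compute $I$, let $Q=\sqrt x\,F_\zeta-F/(2\sqrt x)$. As a function of $\log x$ this is
$\M G'$, and
\[
\frac{2\sqrt x}{x-1}K_\zeta
=\partial_x\Big[\frac{\sqrt x\,(F-F(1))}{(x-1)^2}\Big]+\frac{Q}{(x-1)^2}
+\frac{F(1)}{2\sqrt x\,(x-1)^2}.
\]
Integrate over $(0,\infty)$, taking Hadamard finite parts at $x=1$. The first and third
terms give zero, and the finite part of $\int_0^\infty(x-1)^{-2}dx$ is $-1$. At a general
$\xi$ we thus have
\[
2I(\xi)=-Q(\xi)-PV\int\frac{Q(\xi)-Q(\xi_1)}{4\sinh^2((\xi-\xi_1)/2)}\,d\xi_1 .
\]
The operator on the right has symbol $-\pi\kappa\coth\pi\kappa$, and $\M$ has symbol
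$(\frac12+i\kappa)^{-1}$. Hence $I=-G'-(SG')'$, where $S$ has symbol
\[
\frac1{i\kappa}\Big(\frac{\pi\kappa\coth\pi\kappa}{1+2i\kappa}-1\Big)=O\Big(\frac1{1+|\kappa|}\Big).
\]
This symbol is conjugated by $\kappa\mapsto-\kappa$, so $S$ is real. Now (\ref{id})
follows from (\ref{id1}).

For (\ref{coer}), again at $y=1$, let $\tilde\theta=\Re(F-2G\sqrt\zeta)$ and
$\tilde g(x)=(\tilde\theta(x)-\tilde\theta(1))/(x-1)$. For $x,z>0$,
\[
\tilde\theta(1)=-2\M A',\qquad
\tilde\theta_x(x)=\frac{A(\xi+\log x)-A(\xi)}{\sqrt x},\qquad
\tilde\theta(-z)=2B\sqrt z-f(z).
\]
So $\tilde g^2\le\int_\xi^{\xi+1}|A'|^2$ on $[1,2]$. In the double integral for $P$ we
restrict one variable to $[1,2]$ and the other to the negative axis. This gives
\[
\int_0^\infty\frac{\tilde\theta(-z)^2}{(1+z)^4}\,dz
\le C\Big(P+|\M A'|^2+\int_\xi^{\xi+1}|A'|^2\Big).
\]
On the other hand, $\int_0^\infty\sqrt z\,(1+z)^{-3}dz=\pi/8$, so by (\ref{split})
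\[
\frac2\pi\int_0^\infty\frac{\tilde\theta(-z)}{(1+z)^3}\,dz
=\frac B2+\partial_y(\lambda_+-\lambda_-)=b'-b_-'+\frac{b_0}2 .
\]
We apply Cauchy's inequality, multiply by $w\le1$, integrate in $\xi$ and use (\ref{r}).
The result is (\ref{coer}).
\end{proof}

\subsection{Consequences of maximality}

Assume now (\ref{max}), with $k\ge1$. Let
\[
j=\frac{|\bA'|^2}{|\bA|},\qquad \Gamma=\int\gamma j,\qquad
\Xi=1+\|b'\|+\|\bA'\|+\Gamma^{1/2}+\nu,\qquad \mu=k^{-1/4}\Xi+\nu\le2\Xi .
\]
These numbers are finite. Indeed $\gamma$ is bounded, $\int e^{\xi/2}j\le2\Phi_2$, and
$j=O(e^{\xi/2})$ as $\xi\to-\infty$. We shall bound every error term in $\Phi_t$ by
$C\mu\Xi$.

By (\ref{b}) and (\ref{r}), $\|G'\|\le C\Xi$ and $b\le1+|\xi|^{1/2}\Xi$. Since
$we^{\xi/2}\le e^{-|\xi|/4}$, we also have $\int_0^\infty w|\lambda|\,dy\le C\Xi$. Put
\[
Z(\xi)=y^{-1/2}\int_0^y\Big(k\rho+y_1^2\frac{|W_x|^2}\rho\Big)dy_1 .
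\]

\begin{lemma}\label{cap}
There is a function $q\ge0$ with $\|q\|_{H^1}\le C\Xi$ such that
\begin{equation}\label{cap1}
Z\le2\min\{b,\gamma\}+q,\qquad |\bA|\le2k^{-1/2}Z .
\end{equation}
Moreover,
\begin{equation}\label{cap2}
\|\bA'\|\le Ck^{-1/4}\Xi,\qquad \|r\|_{H^1}\le C\mu,\qquad
\int|\phi|\,j\le C\Xi\|\phi\|_{H^1}\quad\text{for all }\phi\in H^1 .
\end{equation}
\end{lemma}

\begin{proof}
Use (\ref{max}) with $X(\beta,t)=X+y$, $y\le1$. Moving the base point to $X+y$ removes the
part of $\Phi_2$ over $(0,y)$ and decreases the rest. Hence
\[
\sqrt y\,Z\le\int_0^y|\lambda|\,dy_1+\int_y^\infty|w(y_1)-w(y_1-y)|\,|\lambda|\,dy_1+y
\le\int_0^y|\lambda|\,dy_1+Cy\,\Xi .
\]
Letting $\beta\to\infty$ in (\ref{max}) gives $\Phi\ge-1$. So
$\sqrt y\,Z\le\Phi_2\le C\Xi$ for all $y$. Altogether,
\[
Z\le\M b+\M|r|+C\Xi e^{-|\xi|/2}.
\]
Since $\M b=2b-2\M b'=2\gamma+2\M b'$, the first bound in (\ref{cap1}) holds with
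$q=2|\M b'|+\M|r|+C\Xi e^{-|\xi|/2}$. The second follows from
$y\rho=\int_0^y(\rho+y_1\rho_x)\,dy_1$ and Cauchy's inequality.

Next, $j=\sqrt y\,|yW_x+\frac12W|^2/\rho$, so $\M j\le2Z$ and
\begin{equation}\label{jloc}
\int_{\xi-1}^\xi j\le4Z(\xi).
\end{equation}
By (\ref{cap1}), at each point either $Z\le4\gamma$ or $Z\le2q$. Let $I_n=[n,n+1]$,
$n\in\mathbb Z$. If $I_n\cap\{Z\le2q\}$ is not empty, apply (\ref{jloc}) at its last
point. This shows that the integral of $Zj$ over that set is at most $16\sup_{I_n}q^2$.
Since $\sum_n\sup_{I_n}\phi^2\le C\|\phi\|_{H^1}^2$ for any $\phi$, we get
\[
\int Zj\le4\Gamma+C\|q\|_{H^1}^2\le C\Xi^2 .
\]
Therefore $\|\bA'\|^2=\int|\bA|j\le Ck^{-1/2}\Xi^2$, and the bound on $r$ follows from
(\ref{r}). Finally, by (\ref{jloc}),
\[
\sum_n\Big(\int_{I_n}j\Big)^2=2\sum_n\int_{I_n}j(\xi)\Big(\int_n^\xi j\Big)d\xi\le8\int Zj .
\]
With Cauchy's inequality in $n$, this gives the last bound in (\ref{cap2}).
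\end{proof}

\subsection{The differential inequality}

We start with $\Phi_2$. The mass $\int_0^\infty\rho\,dy$ is constant in time. Put
$V=yW_x+\frac12W$. An integration by parts gives
\[
\Phi_2=\int_0^\infty\frac{|V|^2}\rho\,dy+\Big(k+\frac34\Big)\int_0^\infty\rho\,dy .
\]
Let $\bar\lambda=y^{-1}\int_0^y\lambda\,dy_1$. Then $\dot y=-y\bar\lambda$ and
$\dot W=\lambda W$, whence
\[
\Big(\frac V\rho\Big)^{\textstyle\cdot}=(\lambda-\bar\lambda)\frac V\rho
+\Big(y\lambda_x-\frac\lambda2+\frac{\bar\lambda}2\Big)\frac W\rho .
\]
The measure $\rho\,dy$ is transported by the flow. Passing to the variable $\xi$, we get
\begin{equation}\label{d2}
-\partial_t\Phi_2=2\int(\M B-B)\,j-2\int|\bA|'\,(B-\M B)'\ge2\Gamma-C\mu\Xi .
\end{equation}
For the inequality we used $\M B-B=\gamma+(\M r-r)$ and (\ref{cap2}).

We turn to $\Phi_1$. Let $\chi=\Psi_\lambda=\exp(-\frac4\pi\arg(B+iA))$, so that
$e^{-4}\le\chi\le1$. By (\ref{sv}), the time derivative of $\lambda J$ is
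$J(D-\frac12\omega^2-\frac12\lambda^2)$. Thus
\[
\partial_t\Phi_1=\int w\chi\big(yD-\tfrac12|G|^2\big)-\int w'\,(\M B)\,\Psi(A,B).
\]
The function $\Psi$ was chosen so that $\chi'=\frac4\pi\chi\Im(G'/G)$, that is,
\[
\chi\Big[(|G|^2)'+\frac4\pi\Im(\bar GG')\Big]=(\chi|G|^2)' .
\]
We insert (\ref{id}) and integrate by parts, which is legitimate because $G$, $\chi G$ and
$SG'$ belong to $H^1$. As $w'\le0$, this gives
\begin{equation}\label{d1}
\partial_t\Phi_1=\int w\chi P+R_1+R_2,
\end{equation}
where
\[
R_1=\int|w'|\big[(\M B)\,\Psi(A,B)-\chi|G|^2\big],\qquad
R_2=\frac4\pi\int\big[(w\chi A)'\,SB'-(w\chi B)'\,SA'\big].
\]

To estimate $R_1$, let $\|\cdot\|_*$ be the norm of $L^2(|w'|\,d\xi)$, and note that
$|w'|\le e^{-3|\xi|/4}$. From $b\le1+|\xi|^{1/2}\Xi$ and (\ref{cap1}),
\[
\|b\|_*+\|\M b\|_*\le C\Xi,\qquad \|A\|_*\le Ck^{-1/2}\Xi .
\]
Also
\[
|\Psi(A,B)-b|\le|r|+\frac4\pi\int_0^b\arctan\frac Ap\,dp\le|r|+C\sqrt{Ab}.
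\]
So $\M B$, $\Psi(A,B)$ and $G$ differ from $\M b$, $b$ and $ib$, respectively, by at most
$C\mu$ in the norm $\|\cdot\|_*$. Since $\chi\le1$,
\begin{equation}\label{R1}
R_1\ge\int|w'|\,b\gamma-C\mu\Xi\ge-C\mu\Xi .
\end{equation}

For $R_2$ we use $|\chi'|\le C|G'|/|G|$. It gives
\[
\|(w\chi B)'\|\le C\Xi,\qquad \|(w\chi A)'\|\le C\mu+C\Big\|\frac A{|G|}\,b'\Big\| .
\]
Since $b\le|G|+|r|$, (\ref{cap1}) yields
\[
\frac A{|G|}\,b\le A+|r|\le2k^{-1/2}(2b+q)+|r| .
\]
Either $b\equiv0$ or $b>0$ everywhere. In the latter case we multiply by $|b'|/b\le2$ and
find
\[
\frac A{|G|}\,|b'|\le4k^{-1/2}(|b'|+q)+2|r| .
\]
In both cases $\|(w\chi A)'\|\le C\mu$. As $\|SB'\|\le C\Xi$ and $\|SA'\|\le C\mu$,
\begin{equation}\label{R2}
|R_2|\le C\mu\Xi .
\end{equation}

Let $\E^2=\int w|b'|^2+\Gamma$. Combining (\ref{coer}) with (\ref{d2})--(\ref{R2}), we
obtain $\Phi_t\ge c\,\E^2-C\mu\Xi$. By (\ref{b}), $\|b'\|\le C(1+\E)$, and by
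(\ref{cap2}), $\|\bA'\|\le\Xi/2$ for large $k$. Hence $\Xi\le C(1+\E+\nu)$. For $k$ larger
than an absolute constant $k_0$ it follows that
\begin{equation}\label{almost}
\Phi_t\ge\frac c2\,\E^2-C\big(k^{-1/4}+\nu+\nu^2\big).
\end{equation}

It remains to bound $\Phi$ and $U$ in terms of $\E$. Let $R\ge1$. We have $b\le R^{-1/2}$
for $\xi\ge\log R$. Integrating $b'$ from $\xi$ to $\log R$ when $\xi<\log R$, we get
\[
b(\xi)\le R^{-1/2}+C\E\big(R^{1/2}+|\xi|^{1/2}\big)\qquad\text{for all }\xi .
\]
Optimizing in $R$ gives
\[
\int_0^\infty w\lambda_+\,dy=\int we^{\xi/2}b\le C\big(\E^{1/2}+\E\big).
\]
Now $\Phi\le\int_0^\infty w\lambda_+\,dy+C\|r\|$. By (\ref{split}),
$\int_0^2f_+(z)z^{-1}dz\le C\int_0^\infty w\lambda_+\,dy$. Finally,
$\theta(X+y)-\theta(X)\le\sqrt y\,Z/k$, so by (\ref{cap1}) the rest of $U$ is at most
$C\Xi/k$. Therefore
\[
\max\{\Phi,U\}\le C\big(\E^{1/2}+\E+k^{-1/4}+\nu\big),
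\]
and so $h(\max\{\Phi,U\})\le C(\E^2+k^{-1/2}+\nu^2)$. Together with (\ref{almost}) this
gives (\ref{growth}). The proofs of Lemma \ref{key} and Theorem \ref{main} are complete.
\qed

\end{document}
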